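\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Sn{{\mathbb S^n}}

\begin{document}

\title[The Alexandrov-Fenchel inequality for domains with handles]
{The Alexandrov-Fenchel inequality for $(n-1)$-convex domains with handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sharp Alexandrov-Fenchel inequality between the integrals of $\sigma_{n-1}$ and $\sigma_{n-2}$ over the boundary of an $(n-1)$-convex domain in $\R^{n+1}$, which J. Li and X. Li recently proved for boundaries diffeomorphic to a sphere. We prove it, in every dimension and with its equality case, for domains whose first Betti number $b_1$ is at most one, and more generally when $b_1\leq \exp(nr^2/600d^2)$, where $d$ is the diameter and $r$ is the normalized integral of $\sigma_{n-1}$. For unrestricted topology we do not reach the sharp inequality, but we obtain it up to an explicit topological correction, and also up to a factor of order $\sqrt{\log b_1}$ that is independent of the dimension. The proofs combine a flux formula for the top Newton tensor with the fact that the total height of the handles is a supersolution on the sphere of directions.
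\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{intro}

Let $\Omega\subset\R^{n+1}$, $n\geq 2$, be a compact connected domain with smooth boundary $\Sigma$ and outward unit normal $N$. Let $\kappa_1\leq\cdots\leq\kappa_n$ be the eigenvalues of the shape operator $B=dN$, let $\sigma_j$ be their $j$-th elementary symmetric function, and set $H_j=\sigma_j/\binom nj$. We call $\Omega$ {\em $k$-convex} if $\sigma_1,\dots,\sigma_k$ are positive along $\Sigma$. The normalized {\em curvature integrals} of $\Omega$ are
\begin{equation}\label{curvint}
I_j=\frac1{\omega_n}\int_\Sigma H_j\,d\Sigma,
\end{equation}
where $\omega_n$ is the area of the unit sphere $\Sn$. For a ball of radius $r$ one has $I_j=r^{n-j}$. If $\Omega$ is convex, the Alexandrov-Fenchel inequalities \cite{Sch} assert that
\begin{equation}\label{afk}
I_{k-1}^{\frac1{n-k+1}}\leq I_k^{\frac1{n-k}},\qquad 1\leq k\leq n-1.
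\end{equation}

Whether (\ref{afk}) holds for every $k$-convex domain is a well-known problem, which goes back to Trudinger \cite{Tr}. Guan and Li \cite{GL} solved it for star-shaped domains by means of an inverse curvature flow. Recent work treats spiral-star-shaped domains \cite{Li} and a class of axisymmetric ones \cite{SW}. For $k=1$ the inequality is also known for outward minimizing domains, by an argument of Huisken; see \cite{FS} \cite{AFM}. Chang and Wang \cite{CW} used optimal transport to obtain non-sharp versions for $(k+1)$-convex domains.

This paper concerns the case $k=n-1$, that is, the inequality
\begin{equation}\label{af}
I_{n-2}\leq I_{n-1}^2.
\end{equation}
For $n=2$ this is Minkowski's inequality for mean convex surfaces, which has just been established in arbitrary genus \cite{LL2} \cite{P1} \cite{P2}. For $n\geq 3$, J. Li and X. Li \cite{LL1} have proved (\ref{af}) when $\Sigma$ is diffeomorphic to $\Sn$.

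Since we build on \cite{LL1} and \cite{LL2}, let us recall how these papers proceed. In \cite{LL1} one sums the support function of $\Sigma$, with signs, over the fibers of the Gauss map. The resulting function $u$ on $\Sn$ solves a linear equation whose right-hand side is the Gauss image of $H_{n-1}d\Sigma$. If $\Sigma$ is a sphere, then $u$ lies above the support function $h$ of the convex hull, and Hilbert's spectral inequality gives (\ref{af}). Handles destroy the inequality $u\geq h$, which already fails for tori of revolution. For $n=2$, the error caused by the handles is estimated in \cite{LL2} through the circumradius, which in $\R^3$ is at most the mean width. In $\R^{n+1}$ the ratio of these two quantities can be of order $\sqrt n$, so this step has no counterpart that works in all dimensions. We shall control the handles by other means.

The topology enters our first result through the following quantity. Here and below, $b_1$ is the first Betti number and $de$ is the uniform probability measure on $\Sn$.

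\begin{definition}\label{defect}
The {\em loop defect} of $\Omega$ is
$$
\delta(\Omega)=\inf_{o\in\R^{n+1}}\int_{\Sn}\int_0^{\infty}
\Big(b_1\big(\Omega\cap\{\langle x-o,e\rangle\geq t\}\big)-1\Big)_+\,dt\,de.
$$
\end{definition}

Thus a half-space contributes only if it misses $o$ and cuts out of $\Omega$ at least {\em two} independent loops.

\begin{theorem}\label{main}
If $\Omega\subset\R^{n+1}$ is $(n-1)$-convex, then
\begin{equation}\label{afdef}
I_{n-2}\leq\big(I_{n-1}+\delta(\Omega)\big)^2.
\end{equation}
If $\delta(\Omega)=0$, equality holds if and only if $\Omega$ is a ball.
\end{theorem}

As we shall see, almost every half-space cuts out of $\Omega$ a set whose first Betti number is at most $b_1(\Omega)$. Also, $b_1(\Omega)\leq b_1(\Sigma)$ by the Mayer-Vietoris sequence. This gives the following consequence.

\begin{corollary}\label{tori}
If $\Omega$ is $(n-1)$-convex and $b_1(\Omega)\leq 1$, then (\ref{af}) holds, with equality only for balls. In particular, for every $n\geq 3$, it holds strictly whenever $\Sigma$ is diffeomorphic to $\mathbb S^1\times\mathbb S^{n-1}$.
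\end{corollary}

In high dimensions the sharp inequality tolerates many more handles.

\begin{theorem}\label{many}
Let $\Omega\subset\R^{n+1}$ be an $(n-1)$-convex domain of Euclidean diameter $d$. If
\begin{equation}\label{hyp}
b_1(\Omega)\leq\exp\left(\frac{n\,I_{n-1}^2}{600\,d^2}\right),
\end{equation}
then (\ref{af}) holds, with equality if and only if $\Omega$ is a ball.
\end{theorem}

\begin{remark}
By (\ref{width}) below, $I_{n-1}\geq r$ if the convex hull of $\Omega$ contains a ball of radius $r$. Hence, as long as $d/r$ stays bounded, (\ref{hyp}) allows a number of handles that grows exponentially with $n$. We have not tried to optimize the constant $600$.
\end{remark}

With no hypothesis on the topology, the same method gives a constant that does not depend on the dimension.

\begin{theorem}\label{free}
If $\Omega$ is $(n-1)$-convex, of diameter $d$, and $b=b_1(\Omega)\geq 1$, then
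\begin{equation}\label{aflog}
I_{n-2}\leq I_{n-1}^2+\frac{2d}{\sqrt n}\left(1+\sqrt{\log b}\right)I_{n-1}
\leq 8\left(1+\sqrt{\log b}\right)I_{n-1}^2.
\end{equation}
\end{theorem}

\begin{remark}\label{examples}
Every value of $b_1$ occurs in every dimension. Indeed, let $D\subset\R^3$ be a strictly mean convex handlebody of any genus. By \cite{CNS}, it has a smooth defining function $\rho$ whose Hessian has $\sigma_1,\sigma_2>0$ on $D$. For small $\varepsilon>0$, the Hessian of $\varepsilon\rho(x)+|y|^2$ on $D\times\R^{n-2}$ has $\sigma_1,\dots,\sigma_n>0$. Therefore $\{\varepsilon\rho(x)+|y|^2\leq 0\}$ is $(n-1)$-convex, and it deformation retracts onto $D$.
\end{remark}

\begin{remark}\label{scope}
These results fall short of a complete solution for $k=n-1$. We do not prove (\ref{af}) for a domain that has positive loop defect and violates (\ref{hyp}). The case $k<n-1$ of (\ref{afk}) is not addressed.
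\end{remark}

Section \ref{height} presents the flux formula and the Morse theory of height functions, following \cite{LL1} \cite{LL2}. In Section \ref{handles} we show that the sum of the heights at which loops appear is a supersolution. Theorem \ref{main} is proved in Section \ref{proof}, by using the positive part of $u$ as a test function. In Section \ref{concentration} we prove Theorems \ref{many} and \ref{free}. There the contribution of the directions in which $h$ is large is estimated by concentration of measure and, under (\ref{hyp}), absorbed by the deficit in Hilbert's inequality.

\section{The geometry of height functions}\label{height}

From now on $\Omega$ is $(n-1)$-convex, $b=b_1(\Omega)$, and homology has real coefficients. We write $K=\sigma_n$, $p=\langle x,N\rangle$ and
$$
h(e)=\max_{x\in\Omega}\langle x,e\rangle,\qquad e\in\Sn.
$$
If $\sigma_1,\dots,\sigma_k$ are positive on a list of numbers, then $\sigma_1,\dots,\sigma_{k-1}$ remain positive after any entry is deleted \cite{CNS}. Deleting $\kappa_3,\dots,\kappa_n$ gives $\kappa_1+\kappa_2>0$, so that
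\begin{equation}\label{kappa2}
\min_\Sigma\kappa_2>0.
\end{equation}

On $\Sn$, a bar denotes the mean value with respect to $de$. We use the operator $L=1+\frac1n\Delta$ and the bilinear forms
$$
Q(\phi,\psi)=\int_{\Sn}\Big(\phi\psi-\frac1n\langle\nabla\phi,\nabla\psi\rangle\Big)de,
\qquad
\mathcal D(\phi,\psi)=\bar\phi\,\bar\psi-Q(\phi,\psi),
$$
and we abbreviate $Q(\phi)=Q(\phi,\phi)$ and $\mathcal D(\phi)=\mathcal D(\phi,\phi)$. The operator $L$ annihilates linear functions, and its eigenvalues on spherical harmonics of degree at least two are less than $-1$. This yields Hilbert's inequality
\begin{equation}\label{hilbert}
\mathcal D(\phi)\geq\int_{\Sn}(\phi-\bar\phi-\phi_{(1)})^2\,de\geq 0,
\end{equation}
where $\phi_{(1)}$ is the orthogonal projection of $\phi$ onto the linear functions. If $\phi$ is the support function of a bounded set, its homogeneous extension of degree one is convex, so $L\phi$ is a nonnegative measure.

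Following \cite{LL1}, consider the measure $\mu=\omega_n^{-1}N_\#(H_{n-1}d\Sigma)$ on $\Sn$ and the {\em signed support function}
\begin{equation}\label{signed}
u(e)=\sum_{N(x)=e}{\rm sgn}\,K(x)\,\langle x,e\rangle.
\end{equation}
It is defined at the regular values of $N$ and is integrable by the area formula. The next proposition is taken from \cite{LL1}; we include its short proof.

\begin{proposition}\label{flux}
One has $Lu=\mu$ in the sense of distributions. Moreover,
\begin{equation}\label{reduction}
\bar u=I_{n-1},\qquad I_{n-2}\leq\int_{\Sn}h\,d\mu,
\end{equation}
and equality in the last inequality forces $\Omega$ to be convex.
\end{proposition}

\begin{proof}
The Newton tensors, defined by $T_0={\rm Id}$ and $T_j=\sigma_j{\rm Id}-BT_{j-1}$, are divergence free and satisfy ${\rm tr}\,T_j=(n-j)\sigma_j$, ${\rm tr}\,BT_j=(j+1)\sigma_{j+1}$ and $BT_{n-1}=K\,{\rm Id}$; see \cite{Re}. The tangential part $x^T$ of the position field has $\nabla x^T={\rm Id}-pB$, so we have the flux formula
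\begin{equation}\label{basic}
{\rm div}\,(T_jx^T)=(n-j)\sigma_j-(j+1)p\,\sigma_{j+1}.
\end{equation}
Given $\phi\in C^\infty(\Sn)$, the field $Z=(\nabla\phi)\circ N$ is tangent to $\Sigma$, and ${\rm div}\,(T_{n-1}Z)=K(\Delta\phi)\circ N$. Since $\nabla(\phi\circ N)=BZ$ and $\nabla p=Bx^T$, it follows from (\ref{basic}) that
$$
{\rm div}\,\Big(T_{n-1}\big((\phi\circ N)x^T-pZ\big)\Big)
=n\Big((\phi\circ N)H_{n-1}-pK\,(L\phi)\circ N\Big).
$$
Integration and the area formula give $\int\phi\,d\mu=\int uL\phi\,de$. The choice $\phi=1$ gives $\bar u=I_{n-1}$.

Integrating (\ref{basic}) with $j=n-2$, we get $\int_\Sigma H_{n-2}=\int_\Sigma pH_{n-1}$. As $p\leq h\circ N$ and $H_{n-1}>0$, this proves (\ref{reduction}). If equality holds, then $p=h\circ N$ everywhere, so $\Sigma$ lies in the boundary of the convex hull of $\Omega$. Then $\Omega$ coincides with its convex hull.
\end{proof}

Call $e\in\Sn$ {\em generic} if $\pm e$ are regular values of $N$ and the points of $N^{-1}(e)$ have distinct heights $\langle x,e\rangle$. Near a regular value, $N^{-1}(e)$ consists of finitely many smooth branches $x_i(e)$. Their heights $p_i(e)=\langle x_i(e),e\rangle$ satisfy $\nabla p_i+p_ie=x_i$ and $\nabla^2p_i+p_i\,{\rm Id}=B^{-1}$, whence
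\begin{equation}\label{branch}
Lp_i=\frac{H_{n-1}}{K}(x_i).
\end{equation}
If $p_i=p_j$ at some point and $i\neq j$, then $\nabla p_i\neq\nabla p_j$ there, because $x_i\neq x_j$. Together with Sard's theorem, this shows that the generic directions form an open set of full measure.

Set $\Omega_t(e)=\Omega\cap\{\langle x,e\rangle\geq t\}$. For generic $e$, Morse theory on manifolds with boundary \cite{Br} describes these sets as $t$ decreases. Their homotopy type changes only when $t$ passes the height of a point of $N^{-1}(e)$, and we call these heights {\em critical}. At such a point a cell is attached, whose dimension is the number of negative principal curvatures. By (\ref{kappa2}) there are three possibilities:
\begin{enumerate}
\item a {\em peak}, where $K>0$ and a new component appears;
\item a {\em merging saddle}, where $K<0$ and a $1$-cell joins two components;
\item a {\em loop saddle}, where $K<0$ and a $1$-cell joins a component to itself.
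\end{enumerate}
No $2$-cell is ever attached, so for non-critical $t$ the map
\begin{equation}\label{inj}
H_1(\Omega_t(e))\to H_1(\Omega)
\end{equation}
is injective, and there are exactly $b$ loop saddles.

For arbitrary $e\in\Sn$ and $1\leq j\leq b$, let $g_j(e)$ be the supremum of those $t$ for which (\ref{inj}) has rank at least $j$, and put
$$
G=g_1+\cdots+g_b.
$$
The functions $g_j$ are Lipschitz, because $\Omega_t(e)\subset\Omega_{t-c|e-e'|}(e')$ with $c=\max_\Omega|x|$. They satisfy $h\geq g_1\geq\cdots\geq g_b$. For generic $e$ they are the heights of the loop saddles, and
\begin{equation}\label{betti}
b_1(\Omega_t(e))=\#\{j;\,g_j(e)>t\}
\end{equation}
for non-critical $t$.

\begin{proposition}\label{dominate}
The function $W=u+G$ satisfies $W\geq h$ almost everywhere.
\end{proposition}

\begin{proof}
For generic $e$, $W(e)$ is the sum of the heights of the peaks minus the sum of the heights of the merging saddles. When two components merge, compare their highest peaks and pair the saddle with the lower of the two. Each merging saddle lies below its partner. Since $\Omega$ is connected, the only unpaired peak is the highest one, whose height is $h(e)$.
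\end{proof}

For $n=2$, $W$ is the component function of \cite{LL2}.

\section{The total height of the handles}\label{handles}

The following proposition is the geometric core of the argument. For $n=2$ it corresponds to \cite[Theorem 7.9]{LL2}, which is proved there by analyzing the folds and cusps of the Gauss map. Our proof uses (\ref{kappa2}) to produce upper barriers, and it needs no information on the singularities of $N$.

\begin{proposition}\label{key}
The distribution $\tau=-LG$ is a nonnegative measure on $\Sn$.
\end{proposition}

\begin{proof}
We may assume that $b\geq1$. For $0\neq\alpha\in H^1(\Omega)$, define
$$
g_\alpha(e)=\sup\Big\{\min_{x\in\gamma}\langle x,e\rangle;\ \gamma\ \text{is a loop in}\ \Omega\ \text{with}\ \alpha(\gamma)\neq0\Big\}.
$$
For every basis $\alpha_1,\dots,\alpha_b$ of $H^1(\Omega)$ we have
\begin{equation}\label{basis}
G\leq g_{\alpha_1}+\cdots+g_{\alpha_b}\quad\text{on }\Sn.
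\end{equation}
To see this, fix $e$ and order the basis so that $g_{\alpha_j}(e)$ is nonincreasing in $j$. If $t>g_{\alpha_j}(e)$, then $\alpha_j,\dots,\alpha_b$ vanish on the image of (\ref{inj}), whose rank is thus less than $j$. Hence $g_j(e)\leq g_{\alpha_j}(e)$.

We now construct a basis adapted to a given direction. By compactness and (\ref{kappa2}), there are constants $r,c\in(0,1]$ with the following property. At any point of $\Sigma$, center orthonormal coordinates $(s,y,z)\in\R\times\R^{n-1}\times\R$, with the $z$-axis along $N$ and the $s$-axis along a principal direction for $\kappa_1$. Then, in the box $U=\{|s|,|y|,|z|\leq r\}$, the domain is given by $z\leq\psi(s,y)$, where
\begin{equation}\label{graph}
|\psi|\leq r/2,\qquad \psi(0,y)\leq-c|y|^2.
\end{equation}

Fix a generic $e$ and use these coordinates at the loop saddle $x_j$ of height $g_j(e)$. Choose $\eta\in[cr^2/4,cr^2/2]$ so that $t=g_j(e)-\eta$ is not critical, and let
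$$
C_j=\Omega_t(e)\cap U\cap\{s=0\}.
$$
By (\ref{graph}), for small $\varepsilon>0$ the set $\Omega_t(e)$ meets the boundary of $U_\varepsilon=U\cap\{|s|\leq\varepsilon\}$ only along the faces $s=\pm\varepsilon$. So there is a continuous map $\Omega_t(e)\to\R/\mathbb Z$ equal to $(s+\varepsilon)/2\varepsilon$ in $U_\varepsilon$ and to $0$ elsewhere. It defines a class in $H^1(\Omega_t(e))$ which does not depend on $\varepsilon$, and which therefore vanishes on every loop disjoint from $C_j$. Since (\ref{inj}) is injective, this class extends to a class $\alpha_j\in H^1(\Omega)$.

A loop $\gamma$ with $\alpha_j(\gamma)\neq0$ must contain a point $x$ that lies either in $C_j$ or outside $\Omega_t(e)$. Let $e'\in\Sn$ satisfy $|e'-e|\leq\min\{1,cr^2/4d\}$, where $d$ is the diameter of $\Omega$. In particular $\langle e,e'\rangle\geq1/2$. In the first case, (\ref{graph}) gives
$$
\langle x-x_j,e'\rangle\leq-\frac c2|y|^2+|y|\,|e'-e|\leq\frac{|e'-e|^2}{2c}.
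$$
In the second case, $\langle x-x_j,e'\rangle\leq-\eta+d\,|e'-e|\leq0$. For the remaining directions $e'$ we simply use $\langle x-x_j,e'\rangle\leq d$. Thus there is a constant $C$, depending only on $\Omega$, such that
\begin{equation}\label{barrier}
g_{\alpha_j}(e')\leq\langle x_j,e'\rangle+C|e'-e|^2,\qquad e'\in\Sn.
\end{equation}

Equality holds in (\ref{barrier}) at $e'=e$. Indeed, $\kappa_1(x_j)<0$, so a short arc $s\mapsto(s,0,\psi(s,0))$ lies strictly above the level $g_j(e)$ except at $x_j$. It is the core of the $1$-cell attached at $x_j$. Since $x_j$ is a loop saddle, its ends can be joined in $\Omega$ strictly above that level, and hence away from $C_j$. The resulting loop has $\alpha_j(\gamma)=\pm1$ and minimal height $g_j(e)$.

It follows that the numbers $g_{\alpha_j}(e)=g_j(e)$ are distinct, and that the loop just built for $x_j$ is annihilated by every $\alpha_i$ with $i>j$. Hence $\alpha_1,\dots,\alpha_b$ is a basis. Put $\xi_e=x_1+\cdots+x_b$ and $\Lambda=2bC$. From (\ref{basis}), (\ref{barrier}) and $|e'-e|^2=2-2\langle e,e'\rangle$ we get
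$$
\Lambda-G(e')\geq\langle\Lambda e-\xi_e,e'\rangle,\qquad e'\in\Sn,
$$
with equality at $e'=e$. So $\Lambda-G$ agrees with the support function of the bounded set $\{\Lambda e-\xi_e;\ e\ \text{generic}\}$ at every generic direction, and then everywhere by continuity.

Consequently $\tau+\Lambda\,de=L(\Lambda-G)$ is a nonnegative measure. In particular, $\tau$ is a measure whose restriction to the null set of non-generic directions is nonnegative. Near a generic direction the critical heights are distinct, so each continuous function $g_j$ follows a single branch $p_i$, on which $K<0$. By (\ref{branch}), $\tau$ is nonnegative there as well.
\end{proof}

The total mass of $\tau$ is $-\bar G$. Propositions \ref{flux}, \ref{dominate} and \ref{key} therefore give
\begin{equation}\label{width}
\bar h\leq\bar W\leq\bar u=I_{n-1}.
\end{equation}
For $n=2$ this is the mean convex case of Topping's mean width estimate \cite{To}.

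\section{The proof of Theorem \ref{main}}\label{proof}

We first regularize. Let $\rho_\varepsilon$ be smooth probability densities on $SO(n+1)$ concentrating at the identity, and set
$$
\phi_\varepsilon(e)=\int_{SO(n+1)}\phi(Ae)\,\rho_\varepsilon(A)\,dA.
$$
This operation extends to measures and produces smooth functions. It commutes with $L$ and preserves both inequalities and mean values. Also, $h_\varepsilon$ is the support function of a Minkowski average of rotated copies of the convex hull of $\Omega$, which is a convex body of diameter at most $d$. By the previous sections,
\begin{equation}\label{system}
Lu_\varepsilon=\mu_\varepsilon\geq0,\qquad
LW_\varepsilon=\mu_\varepsilon-\tau_\varepsilon\leq\mu_\varepsilon,\qquad
W_\varepsilon\geq h_\varepsilon,\qquad
Lh_\varepsilon\geq0.
\end{equation}
Since $h_\varepsilon\to h$ uniformly and $\mu_\varepsilon\to\mu$ weakly with constant mass,
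\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\int_{\Sn}h_\varepsilon\mu_\varepsilon\,de=\int_{\Sn}h\,d\mu.
\end{equation}

Let $F=(u_\varepsilon)_+$. This is a nonnegative Lipschitz function, and $LF\geq0$ in the sense of distributions by Kato's inequality. Using (\ref{system}), we find
\begin{eqnarray*}
\int h_\varepsilon\mu_\varepsilon\,de=\int u_\varepsilon Lh_\varepsilon\,de
&\leq&\int F\,Lh_\varepsilon\,de\\
&\leq&\int F\,LW_\varepsilon\,de\\
&\leq&\int F\,Lu_\varepsilon\,de\ =\ Q(F)\ \leq\ \bar F^2.
\end{eqnarray*}
The second inequality comes from pairing $LF\geq0$ with $W_\varepsilon-h_\varepsilon\geq0$, and the last one is (\ref{hilbert}). By Jensen's inequality $\bar F\leq\int u_+\,de$, so (\ref{limit}) gives
\begin{equation}\label{positive}
\int_{\Sn}h\,d\mu\leq\Big(\int_{\Sn}u_+\,de\Big)^2=\Big(I_{n-1}+\int_{\Sn}u_-\,de\Big)^2,
\end{equation}
where $u_-=(-u)_+$. Translating $\Omega$ adds a linear function to $h$, and linear functions integrate to zero against $\mu=Lu$. So the left-hand side of (\ref{positive}) does not depend on the origin.

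If $b=0$, place the origin in $\Omega$. Then $u\geq h\geq0$ and $u_-=0$. If $b\geq1$, place the origin at an arbitrary point $o$. Proposition \ref{dominate} and $h\geq g_1$ give $u\geq-(g_2+\cdots+g_b)$. By (\ref{betti}), for generic $e$,
$$
u_-(e)\leq\sum_{j\geq2}(g_j(e))_+=\int_0^\infty\big(b_1(\Omega_t(e))-1\big)_+\,dt.
$$
Taking the infimum over $o$ and recalling (\ref{reduction}), we obtain in both cases
\begin{equation}\label{chain}
I_{n-2}\leq\int_{\Sn}h\,d\mu\leq\big(I_{n-1}+\delta(\Omega)\big)^2,
\end{equation}
which proves (\ref{afdef}).

It remains to discuss equality. Balls give equality in (\ref{af}). Conversely, suppose that
\begin{equation}\label{equality}
I_{n-2}=\int_{\Sn}h\,d\mu=I_{n-1}^2.
\end{equation}
By Proposition \ref{flux}, $\Omega$ is convex. Then $u=h$ almost everywhere, and (\ref{equality}) reads $Q(h)=\bar h^2$. By (\ref{hilbert}), $h$ is a constant plus a linear function, so $\Omega$ is a ball. This proves Theorem \ref{main}. Corollary \ref{tori} follows, since (\ref{betti}) shows that $\delta(\Omega)=0$ when $b\leq1$.

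\section{Domains with many handles}\label{concentration}

In this section we prove Theorems \ref{many} and \ref{free}. We assume that $b\geq1$, rescale so that $I_{n-1}=1$, and set
$$
\lambda=\frac d{\sqrt n}.
$$
By (\ref{reduction}) and (\ref{limit}), it is enough to bound $\int h_\varepsilon\mu_\varepsilon\,de$ uniformly in $\varepsilon$. We therefore fix $\varepsilon$ and drop it from the notation. All functions in (\ref{system}) are now smooth, $\bar\mu=1$, and $h$ is the support function of a convex body $P$ of diameter at most $d$.

Since $G\leq bh$ and $u+G\geq h$, the function $v=u+(b-1)h$ satisfies
\begin{equation}\label{aux}
v\geq0,\qquad Lv\geq\mu,\qquad\bar v\leq b,
\end{equation}
where the last inequality uses (\ref{width}). This is the only way in which the number of handles will enter.

We shall also subtract a common linear function $\langle a,e\rangle$, with $a\in P$, from $h$ and $W$, leaving $u$ and $v$ unchanged. This preserves (\ref{width}), (\ref{system}), (\ref{aux}) and the value of $\int h\mu\,de$. Afterwards the origin lies in $P$, so that $|\nabla h|\leq d$.

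Three classical facts about the sphere will be used; see \cite{Le}. The first is the Poincar\'e inequality, which gives $\int(h-\bar h)^2de\leq\lambda^2$. The second is the concentration inequality
\begin{equation}\label{conc}
\big|\{h>\bar h+s\}\big|\leq\exp\left(-\frac{s^2}{2\lambda^2}\right),\qquad s\geq0,
\end{equation}
where $|\cdot|$ denotes the measure $de$. It follows by Herbst's argument from the sharp logarithmic Sobolev inequality ${\rm Ent}(\phi^2)\leq\frac2n\int|\nabla\phi|^2de$ of \cite{MW}. The third is L\'evy's isoperimetric inequality: among sets of given measure, a cap has the smallest neighborhood of any given radius.

\begin{proposition}\label{tail}
Assume that $0\in P$. If $R\geq\bar h$ and $m=|\{h>R\}|$, then
$$
\int_{\Sn}(h-R)_+\,de\leq\lambda\sqrt m,\qquad
\int_{\Sn}(h-R)_+\,\mu\,de\leq2b\lambda\sqrt m.
$$
\end{proposition}

\begin{proof}
Let $k=(h-R)_+$. Since $k\leq|h-\bar h|$, the first bound follows from the Cauchy-Schwarz and Poincar\'e inequalities. Moreover,
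$$
\mathcal D(k)\leq\frac1n\int|\nabla k|^2de\leq\lambda^2m.
$$
By (\ref{aux}), $Q(v)=\int vLv\,de\geq0$, that is, $\mathcal D(v)\leq\bar v^2$. The Cauchy-Schwarz inequality for the nonnegative form $\mathcal D$ now gives
$$
\int k\mu\,de\leq Q(k,v)=\bar k\,\bar v-\mathcal D(k,v)
\leq\bar v\left(\bar k+\sqrt{\mathcal D(k)}\right)\leq2b\lambda\sqrt m,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Arrange that $0\in P$ and take $R=1+2\lambda\sqrt{\log b}$. Since $\bar h\leq1$, (\ref{conc}) gives $m\leq b^{-2}$. Thus
$$
\int h\mu\,de\leq R+\int(h-R)_+\,\mu\,de\leq1+2\lambda\left(1+\sqrt{\log b}\right),
$$
which is the first inequality in (\ref{aflog}). The convex hull of $\Omega$ contains a segment of length $d$, so
$$
1\geq\bar h\geq\frac d2\int_{\Sn}|e_1|\,de\geq\frac d{\sqrt{2\pi(n+1)}}.
$$
Hence $2\lambda\leq2\sqrt{3\pi}<7$, and the second inequality follows.
\end{proof}

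To reach the sharp constant we must absorb the term estimated in Proposition \ref{tail}, however small it is. The next proposition makes this possible: a support function that exceeds $R$ on a small set exceeds a fixed fraction of $R$ on a much larger one.

\begin{proposition}\label{levels}
If $R>0$, $0<\theta<1$ and $m=|\{h>R\}|\leq1/2$, then
$$
|\{h>\theta R\}|\geq\theta\,m^{\theta^2}.
$$
\end{proposition}

\begin{proof}
We may assume that $m>0$. For $0\leq\beta\leq\pi/2$, let
$$
\Psi(\beta)=|\{e_1>\sin\beta\}|=c_n\int_\beta^{\pi/2}\cos^{n-1}s\,ds,
$$
where $c_n$ is a normalizing constant, and define $\beta$ by $\Psi(\beta)=m$. The set $\{h>R\}$ is the union of the caps $\{e;\langle x,e\rangle>R\}$ over all $x\in P$ with $|x|>R$. Each of these caps has measure at most $m$, so $\arcsin(R/|x|)\geq\beta$. By convexity of the arcsine on $[0,1]$,
$$
\arcsin\frac R{|x|}-\arcsin\frac{\theta R}{|x|}\geq(1-\theta)\beta.
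$$
Hence $\{h>\theta R\}$ contains the neighborhood of radius $(1-\theta)\beta$ of $\{h>R\}$. By L\'evy's inequality, its measure is at least $\Psi(\theta\beta)$.

The function $-\log\cos s$ is a power series in $s^2$ with nonnegative coefficients and no constant term, so $\cos\theta s\geq(\cos s)^{\theta^2}$ for $0\leq s<\pi/2$. Therefore
$$
\Psi(\theta\beta)\geq\theta c_n\int_\beta^{\pi/2}\cos^{n-1}(\theta s)\,ds
\geq\theta\,(\cos^{n-1}\beta)^{\theta^2-1}\,\Psi(\beta).
$$
Finally, $\cos(\beta+s)\leq\cos\beta\cos s$ gives $\Psi(\beta)\leq\cos^{n-1}\beta$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
By Corollary \ref{tori} we may assume that $b\geq2$. It suffices to show that
\begin{equation}\label{goal}
\int_{\Sn}h\mu\,de\leq1.
\end{equation}
Indeed, (\ref{af}) then follows from (\ref{reduction}) and (\ref{limit}), and equality in (\ref{af}) leads to (\ref{equality}), which holds only for balls.

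The hypothesis (\ref{hyp}) says that $\lambda^{-2}\geq600\log b$. Together with (\ref{conc}), it gives, whenever $0\in P$,
\begin{equation}\label{numbers}
\lambda<\frac1{20},\qquad|\{h>\bar h+s\}|\leq b^{-300s^2}.
\end{equation}

Suppose first that $\bar h\leq7/10$. Arrange that $0\in P$ and take $R=9/10$. Then $m\leq b^{-12}$, and Proposition \ref{tail} gives $\int h\mu\,de\leq9/10+2\lambda<1$.

Suppose now that $\bar h>7/10$, and take $R=33/20$. In this case the origin has to be chosen with some care. Let $\Phi$ be a primitive of $t\mapsto\min\{t,R\}$, and let $a\in P$ minimize
$$
a\mapsto\int_{\Sn}\Phi\big(W-\langle a,e\rangle\big)\,de.
$$
Subtract $\langle a,e\rangle$ from $W$ and $h$, so that $a$ becomes the origin, and set
$$
f=\min\{W,R\},\qquad q=\int_{\Sn}f(e)\,e\,de.
$$
The linear part of $f$ is $f_{(1)}=(n+1)\langle q,e\rangle$, and the minimality of $a$ gives
\begin{equation}\label{normalcone}
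\langle q,x\rangle\leq0,\qquad x\in P.
\end{equation}
Since $R-\bar h\geq13/20$, (\ref{numbers}) shows that $m=|\{h>R\}|\leq b^{-126}$. Since $W\geq h$,
\begin{equation}\label{split}
h\leq f+(h-R)_+.
\end{equation}
By (\ref{split}), (\ref{width}) and Proposition \ref{tail},
\begin{equation}\label{meanf}
R-1=\frac7{10}-\frac1{20}\leq\bar f\leq1.
\end{equation}

We now integrate the two terms in (\ref{split}) against $\mu$. For the first, recall that $\mu=LW+\tau$, with $\tau\geq0$ and $\bar\tau=1-\bar W$. As $f\leq R$ and $Q(f,W)=Q(f)+R(\bar W-\bar f)$, we obtain
\begin{eqnarray}\label{bulk}
\int f\mu\,de&\leq&Q(f)+R(1-\bar f)\nonumber\\
&=&1-\mathcal D(f)-(1-\bar f)(1+\bar f-R)\ \leq\ 1-\mathcal D(f),
\end{eqnarray}
where the last step uses (\ref{meanf}). For the second, write $m^{1/2}=m^{1/18}m^{4/9}$ and note that $m^{1/18}\leq b^{-7}$. Proposition \ref{tail} gives
\begin{equation}\label{tailbound}
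\int(h-R)_+\,\mu\,de\leq\frac1{10}\,b^{-6}\,m^{4/9}\leq\frac1{640}\,m^{4/9}.
\end{equation}

It remains to bound $\mathcal D(f)$ from below. By Proposition \ref{levels} with $\theta=2/3$, the set $E=\{h>11/10\}$ has measure at least $\frac23m^{4/9}$. We claim that at least half of $E$ lies in $\{\langle q,e\rangle\leq0\}$. This is clear if $q=0$. Otherwise, let $e^*$ be the reflection of $e$ in $q^\perp$. If $\langle q,e\rangle>0$ and $x\in P$, then (\ref{normalcone}) gives
$$
\langle x,e^*\rangle=\langle x,e\rangle-\frac{2\langle q,e\rangle\langle q,x\rangle}{|q|^2}\geq\langle x,e\rangle.
$$
So $h(e^*)\geq h(e)$, which proves the claim.

On $E\cap\{\langle q,e\rangle\leq0\}$ we have $f\geq11/10$ and $f_{(1)}\leq0$, while $\bar f\leq1$. Hilbert's inequality (\ref{hilbert}) then yields
$$
\mathcal D(f)\geq\frac1{100}\cdot\frac12\cdot\frac23\,m^{4/9}=\frac1{300}\,m^{4/9}.
$$
Combining this with (\ref{split}), (\ref{bulk}) and (\ref{tailbound}), we obtain (\ref{goal}).
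\end{proof}

\end{document}
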